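# Trace simplices of amalgamated free products, HNN extensions and graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana, Spaas and Vigdorovich determined when the trace simplex of a full free product has dense extreme points. We extend their theorem to finite graphs of C\*-algebras with finite-dimensional edge algebras. Under a further hypothesis we also describe the closure of the extreme traces when they are not dense. We prove the sharp form of their perturbation theorem and answer their two questions about it for algebras with separable predual. We decide when the trace simplex is Poulsen for groups with infinitely many ends and for graph products of groups, and we show that it is Poulsen for all non-abelian limit groups.

## 1. Introduction

All C\*-algebras and homomorphisms are unital. For a separable C\*-algebra $A$, let $T(A)$ be its simplex of tracial states and $\partial A$ the set of extreme points. Let $\partial_\infty A\subset\partial A$ consist of the traces whose GNS algebra is a II$_1$ factor. The other extreme traces $\rho$ have GNS algebra $\mathbb M_{k_\rho}$ and are called finite-dimensional.

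We call $T(A)$ *Poulsen* if $\partial A$ is dense. If it has more than one point, it is then the unique Poulsen simplex [LOS]. For a countable group $G$, put $\mathrm{Tr}(G)=T(C^*G)$ and call its extreme points characters. The group has *property (ET)* if the trivial character is isolated among the characters.

### Known results

Orovitz, Slutsky and Vigdorovich [OSV] proved that non-abelian free groups have Poulsen trace simplex. Ioana, Spaas and Vigdorovich treated all free products [ISV, Theorem A]. Suppose neither $T(A_1)$ nor $T(A_2)$ is empty or consists of a single one-dimensional trace. Then $T(A_1*A_2)$ is Poulsen if and only if $\partial(A_1*A_2)$ has no isolated finite-dimensional point. For non-trivial groups, $\mathrm{Tr}(G_1*G_2)$ is Poulsen if and only if $G_1*G_2$ fails (ET), if and only if some $G_i$ fails (ET) [ISV, Corollary C].

Their main tool is [ISV, Theorem E]. Let $M_1,M_2\ne\mathbb C$ be subalgebras of a tracial von Neumann algebra $M$, not both two-dimensional. Suppose $\mathrm e(M_1)+\mathrm e(M_2)\le1$, where $\mathrm e$ is the largest trace of a minimal projection. Then $M_1\vee uM_2u^*$ is a II$_1$ factor for suitable unitaries $u$ in a larger algebra, with $\|u-1\|_2$ arbitrarily small. In [ISV, Question 1.2] they ask whether one can take

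- (a) $u\in M$, when $M$ is a II$_1$ factor;
- (b) $u\in L(\mathbb Z)\subset M*L(\mathbb Z)$, in general.

Since then, Lee and Nelson [LN], refining [GKPT], have shown that a generic tuple of self-adjoint contractions in a separable II$_1$ factor generates an irreducible subfactor. There the distributions of the generators may vary. Gao, Ioana and Vigdorovich [GIV] proved the Poulsen property for closed orientable surface groups of genus at least two, with a spectral gap refinement that we do not pursue. They ask for larger classes of amalgamated free products with Poulsen trace simplex.

### New results

Fix a finite connected oriented graph $(V,E)$, with loops and multiple edges allowed, and a maximal tree $E_0\subset E$. Fix separable C\*-algebras $A_v$, finite-dimensional C\*-algebras $D_e$, and embeddings $s_e:D_e\to A_{s(e)}$ and $r_e:D_e\to A_{r(e)}$. From now on, $A$ is the universal C\*-algebra generated by the $A_v$ and unitaries $t_e$ subject to
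$$t_es_e(d)t_e^*=r_e(d)\quad(d\in D_e),\qquad t_e=1\quad(e\in E_0).$$
A single edge gives a full amalgamated free product $A_1*_DA_2$ or a full HNN extension.

A positive tracial functional $\alpha$ on a separable C\*-algebra $B$ has a unique representing measure $\mu_\alpha$ on $\partial B$. Put
$$b_B(\alpha,\beta)=\sum_{\rho\in\partial B\setminus\partial_\infty B}\frac{\mu_\alpha(\{\rho\})\,\mu_\beta(\{\rho\})}{k_\rho^2}.$$
For positive tracial functionals on $A$, define the *Euler form* from their restrictions:
$$\chi(\alpha,\beta)=\sum_{v\in V}b_{A_v}(\alpha,\beta)-\sum_{e\in E}b_{D_e}(\alpha,\beta).$$
It is symmetric and bilinear, and it depends only on the restrictions to the vertex algebras. Let
$$\Omega=\{x\in\partial A:\chi(x,\psi)<0\text{ for some }\psi\in T(A)\},$$
$$\Delta=\{\varphi\in T(A):\chi(\varphi,\psi)\le0\text{ for all }\psi\in T(A)\}.$$
Let $I$ be the set of finite-dimensional isolated points of $\partial A$.

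**Theorem A.** *Assume $\Omega\ne\emptyset$. Then $T(A)$ is Poulsen if and only if $\Omega$ is connected and dense in $\partial A$. In that case $\partial_\infty A$ is dense in $T(A)$.*

Some assumption is needed, because $A_1*_DD=A_1$. For free products, $\Omega\neq\emptyset$ is exactly the standing assumption of [ISV, Theorem A]; see Remark 5.

**Theorem B.** *Assume*

**(H)** *some $\theta\in\partial A$ satisfies $\chi(\theta,\varphi)<0$ for all $\varphi\in T(A)$.*

*Then the following hold.*

1. *$\overline{\partial_\infty A}=\overline\Delta$, and $\overline{\partial A}$ is the disjoint union of $I$ and the convex set $\overline\Delta$.*
2. *$T(A)$ is Poulsen if and only if $I=\emptyset$. In that case $\partial_\infty A$ is dense in the Wasserstein topology.*
3. *If all $A_v$ are finite-dimensional, then $I=\{\rho\in\partial A:\chi(\rho,\rho)>0\}$, this set is finite, and $\overline\Delta=\{\varphi:\chi(\rho,\varphi)\le0\text{ for all }\rho\in I\}$.*

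Hypothesis (H) holds for all free products in [ISV, Theorem A], except when each $\partial A_i$ consists of two one-dimensional traces. Remark 5 gives amalgamated examples.

For a tracial von Neumann algebra $(N,\tau)$, let $w(N)$ be the maximum of $\tau(p)/k^2$ over central projections $p$ with $Np\cong\mathbb M_k$. Put $w(N)=0$ if $N$ is diffuse. Then $w(N)\le\mathrm e(N)$.

**Theorem C.** *Let $M$ be a II$_1$ factor with separable predual, and let $P\subset M$ be a subfactor with $P'\cap M=\mathbb C$, for instance $P=M$. Let $M_1,M_2\ne\mathbb C$ be von Neumann subalgebras of $M$, not both two-dimensional. The following are equivalent.*

1. *$w(M_1)+w(M_2)\le1$.*
2. *For each of the operator norm and $\|\cdot\|_2$, there is a dense $G_\delta$ set of $u\in\mathcal U(P)$ for which $M_1\vee uM_2u^*$ is an irreducible II$_1$ subfactor of $M$.*
3. *$M_1\vee uM_2u^*$ is diffuse for some unitary $u$ in some tracial extension of $M$.*

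Condition (1) is also the criterion for the tracial free product $M_1*M_2$ to be a factor [Ue]. Theorem C answers both parts of [ISV, Question 1.2] positively when the predual is separable. Part (a) is false without separability; see Section 4.

**Theorem D.** *Let $G$ be a countable group.*

1. *Suppose $G$ is not virtually cyclic and splits non-trivially over a finite subgroup. By Stallings' theorem, this includes all finitely generated groups with infinitely many ends. Then $\mathrm{Tr}(G)$ is Poulsen if and only if $G$ has no non-trivial finite normal subgroup and fails (ET). If $G$ is finitely generated and virtually free, failing (ET) is equivalent to having infinite abelianization.*
2. *Suppose $G$ is the graph product of non-trivial groups $G_x$ over a finite simple graph $\Gamma$ with at least two vertices, where adjacent vertex groups commute. Then $\mathrm{Tr}(G)$ is Poulsen if and only if the complement of $\Gamma$ is connected and some $G_x$ fails (ET).*
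3. *If $G$ is a non-abelian limit group, then $\mathrm{Tr}(G)$ is Poulsen.*

By (2), a non-cyclic right-angled Artin group has Poulsen trace simplex exactly when its graph is not a join. Part (3) includes the surface groups of [GIV].

**Method.** The form $\chi$ is modelled on the Euler form of a quiver, which Le Bruyn and Procesi [LP] used to find the dimension vectors of simple representations. We deform a representation along the edges and show that, at a Baire generic point, every decomposition $\alpha+\beta$ of it has $\chi(\alpha,\beta)\ge0$. This replaces the induction in [ISV]. Baire category was combined with Popa's independence theorem in [LN]. Section 7 builds on the free conjugation of [ISV] and the tensoring method of [GIV].

## 2. The Euler form

Let $(M,\tau)$ be a tracial von Neumann algebra. Put $\mathcal M=M\bar\otimes M^{op}$ and $\mathcal H=L^2(\mathcal M)$. We make $\mathcal H$ an $M$-bimodule by $x\xi y=(x\otimes y^{op})\xi$. This action commutes with right multiplication by $\mathcal M$, and $\dim$ denotes the von Neumann dimension of right $\mathcal M$-modules.

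Given $\pi:B\to M$ and a projection $p\in\pi(B)'\cap M$, put $\alpha_p=\tau(p\,\pi(\cdot))$. Up to scaling, any two positive tracial functionals on $B$ have the form $\alpha_p,\alpha_q$: take a direct sum of GNS representations. A superscript $B$ denotes the vectors that commute with $\pi(B)$.

**Lemma 1.** *We have $\dim(p\mathcal Hq)^B=b_B(\alpha_p,\alpha_q)$. Moreover, $b_B$ is a decreasing limit of bilinear forms that are jointly weak\* continuous on bounded sets.*

*Proof.* Let $(a_j)_{j\ge1}$ be dense in $\mathcal U(B)$ and put
$$x=\sum_j2^{-j-2}\,|a_j\otimes1-1\otimes a_j^{op}|^2\in B\otimes_{\min}B^{op}.$$
Then $0\le x\le1$. Let $N=\pi(B)''$, and let $f\in N\bar\otimes N^{op}$ be the kernel projection of the image of $x$. Then $\mathcal H^B=f\mathcal H$, so
$$\dim(p\mathcal Hq)^B=(\tau\otimes\tau)\big((p\otimes q^{op})f\big)=\inf_n\,(\alpha_p\otimes\alpha_q^{op})\big((1-x)^n\big).$$

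The central vectors of $L^2(N\bar\otimes N^{op})$ correspond to Hilbert–Schmidt operators on $L^2(N)$ commuting with $N$. Such operators are supported on the finite-dimensional summands of $N$. Hence $f=\sum_\rho f_\rho$, where $Nz_\rho\cong\mathbb M_{k_\rho}$ runs over these summands and $f_\rho$ has rank one in $Nz_\rho\otimes(Nz_\rho)^{op}\cong\mathbb M_{k_\rho^2}$. On this matrix algebra, $(\tau\otimes\tau)((p\otimes q^{op})\,\cdot\,)$ is tracial, with total mass
$$\tau(pz_\rho)\tau(qz_\rho)=\mu_{\alpha_p}(\{\rho\})\,\mu_{\alpha_q}(\{\rho\}).$$
Both assertions follow. ∎

Each $b_{D_e}$ is continuous. So $\chi$ is jointly upper semicontinuous on bounded sets, and dominated convergence gives
$$\chi(\alpha,\beta)=\iint\chi(x,y)\,d\mu_\alpha(x)\,d\mu_\beta(y).\tag{1}$$

Now let $\pi:A\to M$, let $p,q\in\pi(A)'\cap M$ be projections, and put $\mathcal K=p\mathcal Hq$. Define
$$d:\bigoplus_v\mathcal K^{A_v}\to\bigoplus_e\mathcal K^{r_e(D_e)},\qquad(d\xi)_e=\xi_{r(e)}-\pi(t_e)\,\xi_{s(e)}\,\pi(t_e)^*.\tag{2}$$

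**Lemma 2.** *We have $\chi(\alpha_p,\alpha_q)\le b_A(\alpha_p,\alpha_q)$, with equality if $d$ has dense range.*

*Proof.* The map $d$ is bounded and right $\mathcal M$-linear. If $d\xi=0$, the edges of $E_0$ force all $\xi_v$ to be equal, and their common value commutes with all generators of $A$. Thus $\ker d\cong\mathcal K^A$. Lemma 1 and additivity of dimension give
$$\chi(\alpha_p,\alpha_q)=b_A(\alpha_p,\alpha_q)-\dim(\operatorname{ran}d)^\perp.\qquad∎$$

We will use two consequences repeatedly:
$$\chi(x,y)\le0\ \text{ for distinct }x,y\in\partial A,\tag{3}$$
$$\chi(\alpha,\cdot)\le0\ \text{ if $\mu_\alpha$ has no finite-dimensional atom.}\tag{4}$$

## 3. Generic deformations

Let $M$ be a II$_1$ factor with separable predual, and let $\pi:A\to M$. We treat two cases together.

- (i) $P=M$ and $C_e=\pi(r_e(D_e))'\cap M$.
- (ii) $A=A_1*A_2$, the subfactor $P\subset M$ is irreducible, and $C_e=P$ for the single edge $e$, oriented from $2$ to $1$.

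Let $X=\prod_e\mathcal U(C_e)$. It is a complete metric space for the operator norm and for $\|\cdot\|_2$; fix either metric. Fix a root $v_0$, taking $v_0=1$ in case (ii).

For $u\in X$ put $t_e^u=u_e\pi(t_e)$. There are unique unitaries $g_v\in M$ with $g_{v_0}=1$ and $g_{r(e)}t_e^ug_{s(e)}^*=1$ for $e\in E_0$. The formulas
$$\pi_u(a)=g_v\pi(a)g_v^*\quad(a\in A_v),\qquad\pi_u(t_e)=g_{r(e)}t_e^ug_{s(e)}^*$$
respect the defining relations, so they define $\pi_u:A\to M$. If $u\to1$ in norm, then $\pi_u\to\pi$ pointwise in norm. In case (ii), $\pi_u$ agrees with $\pi$ on $A_1$ and with $u\pi(\cdot)u^*$ on $A_2$.

**Proposition 3.** *For all $u$ in a dense $G_\delta$ subset of $X$, every projection $z\in\pi_u(A)'\cap M$ satisfies*
$$\chi\big(\tau(z\pi_u(\cdot)),\ \tau((1-z)\pi_u(\cdot))\big)\ge0.$$

*Proof.* **Step 1: the generic set.** Let $Q=\bigoplus_v(\pi(A_v)'\cap M)$. Define
$$d_u:L^2(Q)\to L^2(M)^E,\qquad(d_ux)_e=x_{r(e)}-t_e^u\,x_{s(e)}\,(t_e^u)^*.$$
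Its kernel is the $L^2$-space of the von Neumann subalgebra
$$\{(g_v^*yg_v)_v:y\in\pi_u(A)'\cap M\}\subset Q.$$
So the projection $\Pi_u$ onto $\ker d_u$ is a conditional expectation, and it is contractive in operator norm.

The operators $d_u$ are uniformly bounded, and $d_u,d_u^*$ depend strongly continuously on $u$. For a small constant $c>0$,
$$\langle\Pi_ux,x\rangle=\inf_n\langle(1-c\,d_u^*d_u)^nx,x\rangle.$$
This function of $u$ is upper semicontinuous, so its continuity points form a dense $G_\delta$ set. Intersect these sets over a countable dense set of $x$. On the intersection, $u\mapsto\Pi_u$ is weakly continuous at every point, by polarization. Since its values are projections, it is strongly continuous there.

Fix such a point $u$. Conjugation by $(g_v)$ identifies the operators $d_w$ built from $\pi_u$ with the operators $d_{\tilde w}$ built from $\pi$, where $\tilde w_e=g_{r(e)}^*w_eg_{r(e)}u_e$. So we may replace $\pi$ by $\pi_u$ and assume that $u=1$. We write $d$ for formula (2) on any $M$-bimodule.

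**Step 2: differentiation.** Let $z\in\pi(A)'\cap M$ be a projection, and put $x=(z)_v\in\ker d_1$. Given self-adjoint contractions $h_e\in C_e$ and $t>0$, let
$$w=(\exp(ith_e))_e,\qquad y=\Pi_wx.$$
Then $\|y\|\le1$. By continuity at $1$, we have $\max_v\|y_v-z\|_2\le\eta(t)$, where $\eta(t)\to0$ as $t\to0$ and $\eta$ does not depend on $(h_e)$.

The equation $d_wy=0$ gives $(dy)_e=y_{r(e)}-w_e^*y_{r(e)}w_e$. By Taylor's formula, this is within $2t^2$ of $it[h_e,y_{r(e)}]$ in norm. Therefore
$$\big\|(it)^{-1}(dy)_e-[h_e,z]\big\|_2\le2t+2\eta(t).$$
This estimate is uniform and $\|y\|\le 1$, so we can apply it to representing sequences in an ultrapower $M^\omega$. Letting $t\to0$ and using linearity, we obtain
$$([h_e,z])_e\in\overline{d\Big(\bigoplus_vL^2(M^\omega)^{A_v}\Big)}\qquad\text{for all }(h_e)\in\bigoplus_eC_e^\omega.\tag{5}$$

**Step 3: a free direction.** Since $P\subset M$ is irreducible, Popa's theorem [Po, Theorem 0.1(a)] provides a Haar unitary $\zeta\in P^\omega$ free from $M$. By freeness, $a\zeta b\mapsto a\otimes b^{op}$ identifies the closed span of $M\zeta M$ in $L^2(M^\omega)$ with $\mathcal H$.

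Put $\mathcal K=z\mathcal H(1-z)$. The orthogonal projection of $L^2(M^\omega)$ onto $\mathcal K$ is $\pi(A)$-bimodular. Hence it commutes with $d$ and preserves $A_v$-central vectors.

Fix an edge $e$. Let $h_e$ be the average of $a\zeta a^*$ over the compact group $\mathcal U(\pi(r_e(D_e)))$, and put $h_{e'}=0$ for $e'\ne e$. In both cases (i) and (ii), $h_e\in C_e^\omega\cap\mathcal H$. As an element of $L^2(\mathcal M)$, it is the projection $f$ with $\mathcal H^{r_e(D_e)}=f\mathcal H$.

Project (5) onto $\mathcal K$. We find that the closure of the range of the map (2) contains the vector with $e$-th coordinate
$$zh_e(1-z)=(z\otimes(1-z)^{op})f$$
and all other coordinates zero. This vector generates $\mathcal K^{r_e(D_e)}$ as a right $\mathcal M$-module. Since $e$ was arbitrary, (2) has dense range. Lemma 2 now gives $\chi(\alpha_z,\alpha_{1-z})=b_A(\alpha_z,\alpha_{1-z})\ge0$. ∎

## 4. Proof of Theorem C

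Choose separable weakly dense C\*-subalgebras $A_i\subset M_i$, and let $\pi:A=A_1*A_2\to M$ be the natural map. Put $w_i=w(M_i)$; then $w_i<1$. The form $\langle\cdot,\cdot\rangle=b_{A_1}+b_{A_2}$ is positive semidefinite, and $\chi=\langle\cdot,\cdot\rangle-1$ on tracial states.

**(1)⇒(2).** Take $u$ from Proposition 3, case (ii), and put $\varphi=\tau\circ\pi_u$. Suppose $\pi_u(A)'\cap M$ contains a projection of trace $t\in(0,1)$. Then $\varphi=t\alpha+(1-t)\beta$ with $\alpha,\beta\in T(A)$ and $\langle\alpha,\beta\rangle\ge1$.

For every $\gamma\in T(A)$ we have $b_{A_i}(\varphi,\gamma)\le w_i$, so $\langle\varphi,\gamma\rangle\le1$. Taking $\gamma=\alpha$ and $\gamma=\beta$ gives $\langle\alpha,\alpha\rangle\le1$ and $\langle\beta,\beta\rangle\le1$. By Cauchy–Schwarz, all three pairings equal $1$. Hence $\langle\varphi,\varphi\rangle=1$. This forces $w_1+w_2=1$ and $b_{A_i}(\varphi,\varphi)=w_i>0$.

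Let $M_ip_j\cong\mathbb M_{k_j}$ be the matrix summands of $M_i$. Then
$$w_i=\sum_j\tau(p_j)\,\frac{\tau(p_j)}{k_j^2}\le w_i\sum_j\tau(p_j)\le w_i.$$
So $\sum_j\tau(p_j)=1$ and $\tau(p_j)=w_ik_j^2$, which gives $\dim M_i=1/w_i$. Since $w_1+w_2=1$, both algebras are two-dimensional, a contradiction.

Thus $M_1\vee uM_2u^*$ has trivial relative commutant in $M$. In particular it is an infinite-dimensional factor.

**(2)⇒(3)** is clear.

**(3)⇒(1).** This is [ISV, Proposition 3.3]; here is a short proof. Suppose $w_1+w_2>1$, say with $w_1>1/2$. Then $w_1$ is attained at a one-dimensional summand. Together with a summand attaining $w_2$, it defines a finite-dimensional $\rho\in\partial A$. Every $\varphi\in T(A)$ that restricts to $\tau$ on $A_1$ and $A_2$ satisfies
$$b_A(\rho,\varphi)\ge\chi(\rho,\varphi)=w_1+w_2-1>0.$$
So its GNS algebra is not diffuse. ∎

**The questions of [ISV].** Let $M$ have separable predual. For (a), take $P=M$. For (b), apply Theorem C to the irreducible inclusion $P=L(\mathbb F_2)\subset M*L(\mathbb F_2)$. The resulting unitary lies in a maximal abelian subalgebra of $P$, which is a copy of $L(\mathbb Z)$ free from $M$.

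Separability is needed in (a). Let $M$ be an uncountable tensor power of $\mathbb M_2$, and let $M_1=M_2$ be the diagonal subalgebra. Any $u\in\mathcal U(M)$ involves only countably many tensor factors. The diagonal of any other factor is central in $M_1\vee uM_2u^*$.

## 5. Proofs of Theorems A and B

Fix a dense sequence $(a_n)$ in the unit ball of $A$. As in [ISV], the Wasserstein distance $d_W(\varphi,\psi)$ is the infimum of $\sum_n2^{-n}\|\pi_1(a_n)-\pi_2(a_n)\|_2$ over representations $\pi_1,\pi_2$ in a common tracial von Neumann algebra with traces $\varphi,\psi$. It is a metric, and its topology is finer than the weak\* topology. Taking direct sums shows that Wasserstein closures of convex sets are convex, and that
$$d_W\big(\varphi,(1-\varepsilon)\varphi+\varepsilon\psi\big)\le2\sqrt\varepsilon.\tag{6}$$

Call $\varphi\in T(A)$ *cohesive* if $\chi(\alpha,\beta)<0$ whenever $\varphi=\alpha+\beta$ with $\alpha,\beta$ non-zero positive tracial functionals.

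**Proposition 4.** *Every cohesive trace is a Wasserstein limit of elements of $\partial_\infty A$.*

*Proof.* Write $\varphi=\tau\circ\pi$, where $\pi:A\to M$ and $M$ is a II$_1$ factor with separable predual. Choose $u_n\to1$ in norm from Proposition 3, case (i). Put $\pi_n=\pi_{u_n}$ and $Q_n=\pi_n(A)'\cap M$. Call a projection of $Q_n$ small if its trace is at most $1/2$, and let $\delta_n$ be the supremum of the traces of the small projections.

We claim that $\delta_n\to0$. Otherwise, along a subsequence, there are small projections $p_n$ with traces bounded away from zero. Passing to a further subsequence, $\tau(p_n\pi_n(\cdot))\to\alpha$ and $\tau((1-p_n)\pi_n(\cdot))\to\beta$. Both limits are non-zero and $\alpha+\beta=\varphi$. Proposition 3 and upper semicontinuity give $\chi(\alpha,\beta)\ge0$, a contradiction.

When $\delta_n<1/4$, the join of two small projections is small. So there is a largest small projection $1-z_n$, and it has trace $\delta_n$. The projection $z_n$ is minimal in $Q_n$, because one part of any splitting of it would be small. Hence $\pi_n(A)z_n$ generates an irreducible subfactor of $z_nMz_n$, and
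$$\psi_n=\tau(z_n\pi_n(\cdot))/\tau(z_n)\in\partial_\infty A.$$
By (6), $d_W(\psi_n,\tau\circ\pi_n)\le2\sqrt{\delta_n}$. Also $d_W(\tau\circ\pi_n,\varphi)\to0$. ∎

### Proof of Theorem A

If $T(A)$ is a point, that point is cohesive and all assertions hold. Assume otherwise.

For $x\in\Omega$ let $W_x=\{y\in\partial A:\chi(x,y)<0\}$. This set is non-empty by (1), open by upper semicontinuity, and contained in $\Omega$. Likewise $\Omega$ is open in the Polish space $\partial A$.

**Sufficiency.** Suppose $\Omega$ is connected and dense in $\partial A$. Then $\Omega$ has no isolated points, so each of its non-empty open subsets carries a non-atomic probability measure. By Krein–Milman, the barycentres of non-atomic, fully supported probability measures on $\Omega$ are dense in $T(A)$. By Proposition 4, it suffices to show that each such barycentre $\varphi$ is cohesive.

Let $\varphi=\alpha+\beta$ with $\chi(\alpha,\beta)\ge0$. By (4), $\chi(\alpha,\cdot)\le0$ and $\chi(\beta,\cdot)\le0$. Consider the open sets
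$$U_\alpha=\{x\in\Omega:\chi(\alpha,x)<0\},\qquad U_\beta=\{x\in\Omega:\chi(\beta,x)<0\}.$$
By (1), $\mu_\beta(U_\alpha)=\mu_\alpha(U_\beta)=0$. So $U_\alpha\cap U_\beta$ is open and $\mu_\varphi$-null, hence empty.

For $x\in\Omega$ we have $\mu_\varphi(W_x)>0$ and $\mu_\varphi(\{x\})=0$. Thus $\chi(x,\varphi)<0$ by (1) and (3), and so $U_\alpha\cup U_\beta=\Omega$. By connectedness, one of the two sets equals $\Omega$. Hence $\beta=0$ or $\alpha=0$.

**Necessity.** Suppose $T(A)$ is Poulsen. Then $\partial A$ has no isolated points. Fix $x\in\Omega$, and let $\gamma$ be the barycentre of a non-atomic probability measure on $W_x$. The function $\chi(\gamma,\cdot)$ is affine, upper semicontinuous and non-positive, and it is negative at $x$. Its zero set $F$ is therefore a proper closed face, possibly empty. So $\partial A\setminus F$ is dense in $T(A)$. As $\partial A\setminus F\subset\Omega$, it remains to show that $\partial A\setminus F$ is connected.

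We use two results of [LOS]. Every metrizable simplex is a closed face of the Poulsen simplex, and every affine homeomorphism between proper closed faces extends to an affine automorphism.

Let $y,y'\in\partial A\setminus F$ be distinct. The closed face $F_1=\operatorname{conv}(F\cup\{y,y'\})$ is proper, because $y$ is isolated in its extreme boundary. Realize the direct convex sum of a copy $F'$ of $F$ and $\operatorname{Prob}[0,1]$ as a closed face of $T(A)$. Extend the natural map $\operatorname{conv}(F'\cup\{\delta_0,\delta_1\})\to F_1$ to an automorphism. It carries $\{\delta_t:0\le t\le1\}$ to an arc in $\partial A\setminus F$ from $y$ to $y'$. ∎

### Proof of Theorem B

**(1)** Let $\varphi\in\Delta$ and $0<\varepsilon<1$. We show that $\varphi'=(1-\varepsilon)\varphi+\varepsilon\theta$ is cohesive. Write $\varphi'=\alpha+\beta$ and $\mu=\mu_{\varphi'}$. Then $\mu_\alpha=f\mu$ and $\mu_\beta=(1-f)\mu$ with $0\le f\le1$. Symmetrizing the integrand in (1) gives
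$$\chi(\alpha,\beta)=\int f(x)(1-f(x))\,\chi(x,\varphi')\,d\mu(x)+\frac12\iint(f(x)-f(y))^2\,\chi(x,y)\,d\mu(x)\,d\mu(y).$$
We have $\chi(x,\varphi')<0$ for all $x$, and the second integrand is non-positive by (3). So if $\chi(\alpha,\beta)\ge0$, both terms vanish. The first gives $f\in\{0,1\}$ almost everywhere. The second gives $f=f(\theta)$ almost everywhere, since $\mu(\{\theta\})>0$ and $\chi(\cdot,\theta)<0$. Hence $\alpha=0$ or $\beta=0$.

By Proposition 4 and (6), $\Delta$ lies in the Wasserstein closure of $\partial_\infty A$. Conversely $\partial_\infty A\subset\Delta$ by (4). So $\overline\Delta=\overline{\partial_\infty A}$, and this set is disjoint from $I$.

Any $\varphi\in\overline{\partial A}\setminus(I\cup\partial_\infty A)$ is a limit of pairwise distinct $x_n\in\partial A$. The averages $\gamma_n=(x_1+\dots+x_n)/n$ also converge to $\varphi$, and $\chi(\gamma_n,\cdot)\le b_A(\gamma_n,\cdot)\le1/n$ on $T(A)$. By upper semicontinuity and compactness, $\chi(\theta,\cdot)\le-c$ on $T(A)$ for some $c>0$. Thus $(1-\varepsilon)\gamma_n+\varepsilon\theta\in\Delta$ for $n\ge1/(c\varepsilon)$, and $\varphi\in\overline\Delta$.

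**(2)** Since $\theta\in\Delta$, the set $\partial_\infty A$ is non-empty. If $I\ne\emptyset$, then $T(A)$ is not a point and $\partial A$ has an isolated point, so $\partial A$ is not dense. If $I=\emptyset$, the closed convex set $\overline\Delta=\overline{\partial_\infty A}$ contains $\partial A$ and therefore equals $T(A)$.

In the latter case, let $\Delta_W$ be the Wasserstein closure of $\Delta$. Weak\* convergence to a finite-dimensional trace implies Wasserstein convergence [ISV, Lemma 2.7]. So $\Delta_W$ contains all finite-dimensional extreme traces. By (4) it contains all traces with no finite-dimensional atom. By convexity and (6) it is closed under countable convex combinations. Hence $\Delta_W=T(A)$.

**(3)** Here $\chi$ is continuous, so $\Delta$ is closed and $I=\partial A\setminus\Delta$. For $x\in\partial A$ and $\psi\in T(A)$, formulas (1) and (3) give
$$\chi(x,\psi)\le\mu_\psi(\{x\})\,\chi(x,x).\tag{7}$$
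So $x\in I$ exactly when $\chi(x,x)>0$. The inequality $\chi(x,\varphi)\le0$ is automatic for $x\in\partial A\setminus I$, which gives the formula for $\Delta$.

Let $K$ be the image of $T(A)$ in $\prod_vT(A_v)$. It consists of all tuples that agree along the edges. Indeed, realize such a tuple in one II$_1$ factor. The two representations of each $D_e$ have the same trace, so a unitary intertwines them. Conjugating by $(g_v)$ as in Section 3 makes these unitaries trivial on $E_0$.

Thus $K$ is a polytope. By (7), each $\rho\in I$ is the unique maximizer on $T(A)$ of the affine function $\chi(\rho,\cdot)$, which factors through $K$. So $I$ injects into the vertex set of $K$. ∎

**Remark 5 (checking the hypotheses).** Let $A=A_1*A_2$. If $T(A_1)$ is a single one-dimensional trace, then $\chi=b_{A_2}\ge0$ and $\Omega=\emptyset$.

Under the assumption of [ISV], each $A_i$ has a trace whose GNS algebra has $w\le1/2$. One takes an extreme trace that is not one-dimensional, or an average of one-dimensional ones. This gives $w\le1/3$ unless $\partial A_i$ consists of two one-dimensional traces. If $w\le1/3$ is achieved for some $i$, Theorem C gives $\theta\in\partial A$ with these restrictions. Then $\chi(\theta,\cdot)\le-1/6$, so (H) holds. In the remaining case, two one-dimensional traces that differ on both factors have $\chi=-1$, so $\Omega\ne\emptyset$.

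For a general graph, suppose there are $\theta_v\in\partial_\infty A_v$ that agree along the edges and are faithful on the edge algebras, and that $E\neq\emptyset$. Their common extensions form a closed face of $T(A)$, which is non-empty by the argument used for $K$. An extreme point $\theta$ of this face has $\chi(\theta,\cdot)=-\sum_eb_{D_e}(\theta,\cdot)<0$. So (H) holds.

Finally, let $A=\mathbb M_m*_D\mathbb M_n$, where the normalized traces agree on $D$. Then $\chi$ is the constant $m^{-2}+n^{-2}-\sum_j\operatorname{tr}(p_j)^2$, with one minimal projection $p_j$ from each simple summand of $D$. Whenever this constant is negative, $T(A)$ is Poulsen.

## 6. Proof of Theorem D(1)

Let $G=G_1*_FG_2$ with $F\ne G_1,G_2$, or let $G$ be an HNN extension of $G_1$ over $F$, where $F$ is finite. Then $A=C^*G$ has the form considered above.

Property (ET) rules out the Poulsen property. So does a finite normal subgroup $N\ne1$: the central projection $|N|^{-1}\sum_{n\in N}n$ has value $0$ or $1$ under every limit of characters, but value $1/|N|$ under the regular trace $\delta$.

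Conversely, suppose $G$ fails (ET) and has no such subgroup. For any subgroup $K$ and any trace $\varphi$,
$$b_{C^*K}(\delta,\varphi)=1/|K|.$$
This follows from the Plancherel formula if $K$ is finite, and from diffuseness of $L(K)$ if $K$ is infinite. So $\chi(\delta,\varphi)$ equals
$$\frac1{|G_1|}+\frac1{|G_2|}-\frac1{|F|}\qquad\text{or}\qquad\frac1{|G_1|}-\frac1{|F|}.$$
This is negative unless the Bass–Serre tree is a line, in which case $G$ is virtually cyclic.

Next we show that $\delta$ is a character. Let $g$ have finite conjugacy class. Its fixed subtree or axis is invariant under its centralizer, which contains a power of every hyperbolic element. So this subtree contains all axes, and by edge-transitivity it is the whole tree. As the tree is not a line, $g$ acts trivially. The kernel of the action is a finite normal subgroup, so $g=1$. Thus $G$ is ICC, and (H) holds with $\theta=\delta$.

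A group that fails (ET) has no isolated finite-dimensional character [ISV, Lemma 6.7]. Theorem B therefore shows that $\mathrm{Tr}(G)$ is Poulsen.

Finally, let $G$ be finitely generated and virtually free. If its abelianization is infinite, it maps onto $\mathbb Z$ and fails (ET). Otherwise it is the fundamental group of a finite tree of finite groups. For this decomposition, $\chi(1,\cdot)$ is continuous and $\chi(1,1)=|V|-|E|=1$. By (3), the trivial character is isolated. ∎

## 7. Infinite edge groups

Let $G=G_1*_HG_2$, or let $G=\langle G_1,t\mid tht^{-1}=\iota(h),\ h\in H\rangle$ be an HNN extension, with $H$ arbitrary. For a representation $\pi:G\to\mathcal U(M)$ in a tracial von Neumann algebra, put $D=\pi(H)''$ and consider these conditions.

- **(S1)** There are $g_n\in G_1$ with $\|\mathbb E_D(x\pi(g_n)y)\|_2\to0$ for all $x,y\in M$.
- **(S2)** In the amalgam case, $\|\mathbb E_D(\pi(g))\|<1$ for some $g\in G_2$.
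- **(S3)** $\pi(G)'\cap D=\mathbb C$.

Each of (S1) and (S2) passes from $\pi$ to $\pi'\otimes\pi$, for any tracial representation $\pi':G\to\mathcal U(N)$. Indeed, $(\pi'\otimes\pi)(H)''\subset N\bar\otimes D$, and (S1) can be checked on elementary tensors.

The next lemma is a variant of [ISV, Lemma 4.3] and of the free conjugation in [GIV].

**Lemma 6.** *If (S1)–(S3) hold, then $\tau\circ\pi$ is a limit of characters.*

*Proof.* Let $\tilde M=M*_D(D\bar\otimes L(\mathbb Z))$, and let $u\in L(\mathbb Z)$ be a non-scalar unitary. Define $\pi_u$ to agree with $\pi$ on $G_1$. In the amalgam case let $\pi_u=u\pi(\cdot)u^*$ on $G_2$. In the HNN case let $\pi_u(t)=\pi(t)u$. Since $u$ can be taken close to $1$, it suffices to show that any $x\in\pi_u(G)'\cap\tilde M$ is scalar.

By [IPP, Theorem 1.1], (S1) implies $\pi(G_1)'\cap\tilde M\subset M$. So $x\in M$. Put $x_0=x-\mathbb E_D(x)$ and $u_0=u-\tau(u)$.

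In the amalgam case, take $g$ from (S2) and put $y=\pi(g)-\mathbb E_D(\pi(g))$. Both $y$ and $u_0$ are invertible. In the identity $x\,u\pi(g)u^*=u\pi(g)u^*x$, compare the reduced words of length four that begin in $M\ominus D$. This gives $x_0u_0yu_0^*=0$, so $x_0=0$.

In the HNN case, $uxu^*=\pi(t)^*x\pi(t)\in M$. Hence $ux_0u^*=\mathbb E_M(ux_0u^*)=|\tau(u)|^2x_0$. Comparing $2$-norms gives $x_0=0$.

In both cases $x\in D$. So $x$ commutes with $u$, hence with $\pi(G)$, and (S3) applies. ∎

Below, $\varphi\in\mathrm{Tr}(G)$ is arbitrary and $\pi_\varphi:G\to\mathcal U(N)$ is its GNS representation.

### Proof of Theorem D(2)

**Necessity.** If the complement of $\Gamma$ is disconnected, then $G=K\times K'$ with both factors non-trivial. Every character, and hence every limit of characters, satisfies $\psi(kk')=\psi(k)\psi(k')$. The trace $(1+\delta)/2$ does not. If all $G_x$ have (ET), then so does their free product [ISV, Corollary C], and so does its quotient $G$.

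**Sufficiency.** Suppose the complement is connected and $G_w$ fails (ET). Choose $v\ne w$ not adjacent to $w$. Let $H$ be generated by the groups at the neighbours of $v$. Then $G=G_1*_HG_2$, where $G_1$ is generated by the $G_x$ with $x\ne v$, and $G_2=H\times G_v$.

*Step 1: (S1) and (S2).* By [ISV, Lemma 6.7], an open neighbourhood of the trivial character of $G_w$ either contains an infinite-dimensional character or has no isolated points. In the second case it carries a non-atomic probability measure. So there are tracial representations $\sigma$ of $G_w$, with trace arbitrarily close to $1$, that generate diffuse algebras. Such a $\sigma$ has no finite-dimensional subrepresentation, so $\sigma(g_n)\to0$ weakly for some sequence $(g_n)$.

Composing $\sigma$ with the retraction $G\to G_w$ gives a representation that is trivial on $H$ and satisfies (S1). Composing the GNS representation of $(1-\varepsilon)1+\varepsilon\delta\in\mathrm{Tr}(G_v)$ with the retraction $G\to G_v$ gives one that is trivial on $H$ and satisfies (S2). Let $\kappa$ be their tensor product. Its trace can be made arbitrarily close to $1$.

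It now suffices to find $\pi$ with trace close to $\varphi$, and a projection $q$, such that
$$\pi(h)q=q\quad(h\in H),\qquad\bigvee_{g\in G}\pi(g)q\pi(g)^*=1.\tag{8}$$
Indeed, (8) passes to $\pi\otimes\kappa$ and $q\otimes1$. It also implies (S3). An element $x\in D$ satisfies $xq=cq$ for a scalar $c$, and if $x$ commutes with $\pi(G)$, then $x=c$. So Lemma 6 applies to $\pi\otimes\kappa$.

*Step 2: an observation.* Let $P$ be a II$_1$ factor and $\rho:K\to\mathcal U(P)$ a representation. Suppose $\rho(K)''$ contains a partition of unity into $m$ projections of equal trace. Conjugate $\rho\otimes1$ in $P\otimes\mathbb M_m$ to a representation $\rho'$ for which these become the projections $p_1,\dots,p_m\in\mathbb M_m$ onto the Fourier basis. For a diagonal matrix unit $e$, the projection $s=\bigvee_g\rho'(g)e\rho'(g)^*$ dominates $e$ and commutes with each $p_i$. Since $p_iep_i=p_i/m$, we get $s=1$.

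The observation applies to $\sigma$ for every $m$. It applies with $m=2$ to every non-trivial group: take the sum, with equal weights, of the trivial representation and the part of the regular representation without invariant vectors.

*Step 3: the construction.* Fix a walk $x_1=w,x_2,\dots,x_L=v$ in the complement of $\Gamma$ that visits every vertex. Consecutive terms are distinct and not adjacent in $\Gamma$.

Let $P$ be a II$_1$ factor containing the finitely many representations just mentioned, and let $n\ge2$. In $R=P\otimes\mathbb M_{n+L-1}$ choose diagonal projections $e_0,\dots,e_L$ with sum $1$, where $e_0$ has rank $n-1$ and the others have rank one. Put $f_j=e_{j-1}+e_j$. By Step 2 there are representations $\sigma_j:G_{x_j}\to\mathcal U(f_jRf_j)$ with
$$\bigvee_g\sigma_j(g)e_j\sigma_j(g)^*=f_j\qquad(1\le j\le L),\tag{9}$$
where $\sigma_1$ is conjugate to $\sigma\otimes1$.

For a vertex $x$ let $J_x=\{j:x_j=x\}$. For $g\in G_x$ and $0\le i\le L$, put $\pi_i(g)=1$ if $x\in\{x_1,\dots,x_i\}$, and $\pi_i(g)=\pi_\varphi(g)$ otherwise. Define
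$$\pi(g)=\sum_{j\in J_x}\pi_\varphi(g)\otimes\sigma_j(g)+\sum_{i:\ i,\,i+1\notin J_x}\pi_i(g)\otimes e_i\ \in N\bar\otimes R.$$
The summands have orthogonal supports with sum $1$, so this is a representation of $G_x$.

Let $x,y$ be adjacent in $\Gamma$, and let $g\in G_x$ and $h\in G_y$. If $j\in J_x$, then $j-1,j,j+1\notin J_y$. So on $1\otimes f_j$, the unitary $\pi(h)$ acts as $\pi_j(h)\otimes f_j$, which commutes with $\pi(g)$. The same holds with $x$ and $y$ exchanged. On each remaining $1\otimes e_i$, the two elements act as the commuting unitaries $\pi_i(g)$ and $\pi_i(h)$. Thus $\pi$ extends to $G$.

Put $q=1\otimes e_L$. Since $x_L=v$ and the walk visits every vertex, $\pi(h)q=q$ for $h\in H$. By (9) and downward induction on $j$, the supremum in (8) dominates every $1\otimes e_j$. So (8) holds.

Finally, let $n\to\infty$ and let the trace of $\sigma$ tend to $1$. Then $\tau(e_0)\to1$, and $\|\pi(g)-\pi_\varphi(g)\otimes1\|_2\to0$ for $g$ in each vertex group. Hence the trace of $\pi$ tends to $\varphi$. ∎

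### Proof of Theorem D(3)

Limit groups are the finitely generated fully residually free groups. Their abelian subgroups are free abelian of finite rank; see [Gu]. A non-abelian limit group $G$ is torsion-free and maps onto $\mathbb Z$. It is ICC, since every non-trivial element survives in a non-abelian free quotient. If $G$ is a non-trivial free product, Theorem D(1) applies. Assume it is not.

By [CG, Theorem 4.6], every limit group is obtained from finitely generated free groups by iterating free products and *generalized doubles*. A generalized double over $L$ is a one-edge splitting over a non-trivial abelian group $H$ with two properties. Both images of $H$ are maximal abelian in the vertex groups, and there is an epimorphism onto $L$ that is injective on the vertex groups.

The last step of a shortest construction of $G$ is a generalized double, and its vertex groups are non-abelian. Indeed, an abelian vertex group equals $H$. In the amalgam case this gives $G\cong L$. In the HNN case it makes $G$ solvable and residually free, hence abelian. Write $H\cong\mathbb Z^k$.

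For a free group $F$ of rank $r$, each non-trivial word defines a non-constant real-analytic map on $\operatorname{Hom}(F,SU(2))=SU(2)^r$. In particular, faithful homomorphisms are dense.

*Step 1: (S1) and (S2).* Choose a homomorphism $f$ from $G$ onto a free group $F$ under which the vertex groups have non-abelian images. Choose faithful $\sigma_n:F\to SU(2)$ with $\sum_n\|\sigma_n(a)-1\|<\varepsilon$ for each free generator $a$. Then $\kappa=\bigotimes_n(\sigma_n\circ f)$ is a representation in $\bar\bigotimes_n\mathbb M_2$, and its trace tends to $1$ as $\varepsilon\to0$.

Let $C_n\subset\mathbb M_2$ be a maximal abelian $*$-subalgebra containing $\sigma_nf(H)$, and put $C=\bar\bigotimes_nC_n\supset\kappa(H)''$. Each $\sigma_nf(G_i)$ is non-abelian and free, hence dense in $SU(2)$. So for each vertex group $G_i$ there are $g_n\in G_i$ with $\|\mathbb E_{C_n}(\sigma_nf(g_n))\|<1/n$. For $x,y$ in the first $n-1$ tensor factors,
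$$\|\mathbb E_C(x\kappa(g_n)y)\|\le\|x\|\|y\|/n.$$
Thus $\kappa$ satisfies (S1) and (S2).

*Step 2: absolute continuity on $H$.* A homomorphism from $G$ to a free group restricts to $H$ as $h\mapsto a^{\ell(h)}$ for some $\ell\in\operatorname{Hom}(H,\mathbb Z)$. These functionals separate the points of $H$. So we can choose epimorphisms $f_j:G\to F_j$ onto free groups, for $1\le j\le k$, with $f_j(h)=a_j^{\ell_j(h)}$, where $a_j\ne1$ and the $\ell_j$ are linearly independent.

Let $O_j\subset\operatorname{Hom}(F_j,SU(2))$ be a small open neighbourhood of the trivial homomorphism, with normalized Haar measure. Let $\rho_j:F_j\to\mathcal U(L^\infty(O_j,\mathbb M_2))$ be the evaluation representation. The function $\sigma\mapsto\operatorname{tr}\sigma(a_j)$ is real-analytic and non-constant, so its distribution is absolutely continuous. Hence so is the spectral measure of $\rho_j(a_j)$ on $\mathbb T$.

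Put $\kappa'=\bigotimes_j(\rho_j\circ f_j)$. Its trace is close to $1$. The spectral measure of $\kappa'|_H$ is the image of an absolutely continuous measure under the surjective homomorphism $\mathbb T^k\to\widehat H$ dual to $(\ell_j)$. So it is absolutely continuous.

*Step 3: (S3).* Let $\lambda$ be the regular representation of $G$, and put
$$\pi=(\pi_\varphi\oplus\lambda)\otimes\kappa\otimes\kappa',$$
with weights $1-\varepsilon$ and $\varepsilon$ on the two summands. Its trace can be made arbitrarily close to $\varphi$, and it satisfies (S1) and (S2). The spectral measure $\nu$ of $\pi|_H$ is a convolution with an absolutely continuous measure. So $D=L^\infty(\widehat H,\nu)$ with $\nu$ absolutely continuous.

Let $q$ be the central projection of the second summand. Then $\tau(q\pi(g))=\varepsilon\delta(g)$, so $\pi(G)''q\cong L(G)$ is a factor. On $D$, the functional $\tau(q\,\cdot)$ is $\varepsilon$ times Haar measure, and is therefore faithful. If $x\in\pi(G)'\cap D$, then $xq=cq$ for a scalar $c$, and faithfulness gives $x=c$. So (S3) holds, and Lemma 6 completes the proof. ∎
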